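\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bp}{\bar\phi}
\newcommand{\bmu}{\bar\mu}

\begin{document}

\title[The bipolar relaxation limit]{A short proof of the relaxation limit for bipolar fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Alves and Tzavaras on the high-friction limit from the bipolar Euler-Poisson system to the bipolar drift-diffusion system, under the same hypotheses and with the same rate. The electric term in the relative energy inequality is estimated by symmetrizing a double integral and splitting its kernel once. This replaces the Hardy-Littlewood-Sobolev inequality, the interpolation between Lebesgue spaces and the case distinction on the adiabatic exponents.
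\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage, as $\eps\to0$, from the bipolar Euler-Poisson system
\begin{equation}\label{BEP}
\begin{dcases}
\partial_t\rho_i+\nabla\cdot(\rho_iu_i)=0\\
\eps\big(\partial_t(\rho_iu_i)+\nabla\cdot(\rho_iu_i\otimes u_i)\big)+\nabla p_i(\rho_i)=-z_i\rho_i\nabla\phi-\rho_iu_i\\
-\Delta\phi=\rho_1-\rho_2
\end{dcases}
\end{equation}
\[
u_i\cdot\nu=\nabla\phi\cdot\nu=0\quad\text{on }[0,T[\times\partial\Omega
\]
to the bipolar drift-diffusion system
\begin{equation}\label{BDD}
\begin{dcases}
\partial_t\br_i=\nabla\cdot\big(\nabla p_i(\br_i)+z_i\br_i\nabla\bp\big)\\
-\Delta\bp=\br_1-\br_2
\end{dcases}
\end{equation}
\[
\big(\nabla p_i(\br_i)+z_i\br_i\nabla\bp\big)\cdot\nu=\nabla\bp\cdot\nu=0\quad\text{on }[0,T[\times\partial\Omega .
\]
Here $i=1,2$ labels two fluids with charges $z_1=1$ and $z_2=-1$, the time $T$ is finite, and $\Omega\subset\mathbb R^d$, $d\ge3$, is a smooth bounded domain with outer normal $\nu$. Both systems arise in semiconductor modeling \cite{MRS}. The potentials are given by
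\[
\phi=N*(\rho_1-\rho_2),\qquad \bp=N*(\br_1-\br_2),\qquad (N*g)(x)\coloneqq\io N(x,y)g(y)\,dy,
\]
where $N$ is the Neumann function of $\Omega$.

Alves and Tzavaras \cite[Theorem 3.3]{AT} justified this limit for dissipative weak solutions of \eqref{BEP} and adiabatic exponents $\gamma_1,\gamma_2\ge2-\frac1d$. They used the relative energy method, which goes back to Dafermos \cite{Daf} and was applied to large-friction limits in \cite{LT13,LT17}. The difficulty is the electric term. For one fluid, that term is absorbed by integrating by parts \cite{LT17,Alv}, but this fails for two fluids with different velocities. In \cite{AT} the exponents are therefore divided into two ranges. In the lower range, the Hardy-Littlewood-Sobolev (HLS) inequality bounds the term by a Lebesgue norm of $\rho_i-\br_i$. That norm is then compared with the relative energy by decomposing the domain and interpolating against the mass. Later work on bipolar fluids relies on $L^p$ elliptic theory or on Riesz potentials \cite{AT24}, or on HLS and the same interpolation \cite{AH}, and refers to \cite{AT} for most of the derivation of the relative energy inequality.

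The proof given here uses no intermediate norm. It rests on the inequality
\begin{equation}\label{key}
\io\io\frac{f(x)f(y)}{|x-y|^{d-1}}\,dy\,dx\le C\big(1+\|f\|_{L^1}\big)\io\min\big\{f^2,f^{2-\frac1d}\big\}\,dx,\qquad f\ge0 .
\end{equation}
For $f=\max_i|\rho_i-\br_i|$, the left side dominates the electric term, and the last integrand is dominated pointwise by the relative internal energy. To prove \eqref{key}, one may assume by symmetry that $f(y)\le f(x)$. The inner integral is then the potential of a bounded function of finite mass, which is estimated directly.

Inequality \eqref{key} can also be deduced from HLS and interpolation, like the related inequality in \cite{BCL}. What is offered here is its direct proof and the resulting shortcut. Splitting a Riesz kernel at a well-chosen radius is Hedberg's device \cite{Hed}, and the ordering of $f(x)$ and $f(y)$ plays the role of his maximal function. A related ordering of level sets occurs in the layer-cake proof of HLS \cite[Section 4.3]{LL}. The relative energy inequality and the test functions behind it are those of \cite{AT}. We rederive it in about a page, grouping terms as is customary for viscous fluids \cite{FJN}. Apart from basic real analysis, the only results quoted are the classical properties of $N$, which \cite{AT} also uses.

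Section \ref{sec:models} fixes the notation, section \ref{sec:main} states the theorem, and section \ref{sec:proof} proves it. The appendix, which is not needed for the theorem, shows that the same argument yields convergence for $\gamma_1,\gamma_2\ge\frac{2d}{d+1}$.

\section{Bipolar fluid models}\label{sec:models}

The pressures $p_i\in C^2(]0,\infty[)\cap C([0,\infty[)$ and the internal energies $h_i\in C^3(]0,\infty[)\cap C([0,\infty[)$ are related by
\begin{equation}\label{thermo}
rh_i''(r)=p_i'(r)>0,\qquad rh_i'(r)=p_i(r)+h_i(r),\qquad r>0 .
\end{equation}
Sums run over $i=1,2$, and $dx$ is omitted from integrals over $\Omega$ when no confusion can arise. The unknowns $(\rho,u,n,v)$ of \cite{AT} are our $(\rho_1,u_1,\rho_2,u_2)$.

\subsection{Bipolar drift-diffusion}
To a positive solution of \eqref{BDD} we attach chemical potentials, velocities and accelerations,
\[
\bmu_i\coloneqq h_i'(\br_i)+z_i\bp,\qquad \bu_i\coloneqq-\nabla\bmu_i,\qquad \bar a_i\coloneqq(\partial_t+\bu_i\cdot\nabla)\bu_i .
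\]
By \eqref{thermo}, the evolution equations and their boundary conditions become
\begin{equation}\label{cont}
\partial_t\br_i+\nabla\cdot(\br_i\bu_i)=0\ \text{ in }\Omega,\qquad \bu_i\cdot\nu=0\ \text{ on }\partial\Omega .
\end{equation}

\subsection{Bipolar Euler-Poisson}
The total energy of \eqref{BEP} is
\[
E(t)\coloneqq\sum\io\Big(\tfrac\eps2\rho_i|u_i|^2+h_i(\rho_i)\Big)+\tfrac12\io|\nabla\phi|^2 .
\]
For smooth solutions, friction makes it decrease at the rate $\sum\io\rho_i|u_i|^2$.

\subsection{Relative energy}
Write $F(r|\bar r)\coloneqq F(r)-F(\bar r)-F'(\bar r)(r-\bar r)$, and set
\[
w_i\coloneqq u_i-\bu_i,\qquad \psi\coloneqq\phi-\bp=N*\sum z_i(\rho_i-\br_i).
\]
The relative energy and the relative dissipation are
\[
\Psi(t)\coloneqq\sum\io\Big(\tfrac\eps2\rho_i|w_i|^2+h_i(\rho_i|\br_i)\Big)+\tfrac12\io|\nabla\psi|^2,
\qquad D(t)\coloneqq\sum\io\rho_i|w_i|^2 .
\]
Every term in $\Psi$ is non-negative, because $h_i$ is convex.

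\section{Statement of the main result}\label{sec:main}

The hypotheses and the notions of solution are those of \cite{AT}. Besides \eqref{thermo}, we assume that for some $\gamma_i>1$ and $k_i,\hat k_i>0$,
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{h_i(r)}{r^{\gamma_i}}=\frac{k_i}{\gamma_i-1},\qquad\qquad
|p_i''(r)|\le\hat k_i\frac{p_i'(r)}{r}\quad\text{for }r>0 .
\end{equation}

\begin{definition}\label{def:weak}
A \emph{dissipative weak solution} of \eqref{BEP} consists of densities $\rho_i\ge0$ and momenta $\rho_iu_i$, with $\phi=N*(\rho_1-\rho_2)$, that have the following properties.
\begin{enumerate}[(i)]
\item The masses satisfy $\io\rho_1=\io\rho_2=M$ at all times, $E$ is bounded on $[0,T[$, and
\begin{gather*}
\rho_i\in C\big([0,T[;L^{\gamma_i}(\Omega)\big),\qquad
\rho_iu_i,\ \rho_i|u_i|^2,\ |\nabla\phi|^2\in C\big([0,T[;L^1(\Omega)\big),\\
\rho_i|u_i|^2,\ \rho_i\nabla\phi\in L^1(]0,T[\times\Omega).
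\end{gather*}
\item For all Lipschitz functions $\zeta$ and vector fields $\xi$ on $[0,T[\times\bar\Omega$, compactly supported in time and with $\xi\cdot\nu=0$ on $\partial\Omega$,
\begin{equation}\label{weak1}
\int_0^T\!\!\io\rho_i(\partial_t+u_i\cdot\nabla)\zeta\,dt=-\io\rho_i\zeta\Big|_{t=0},
\end{equation}
\begin{equation}\label{weak2}
\begin{split}
\int_0^T\!\!\io\Big(\eps\rho_iu_i\cdot(\partial_t+u_i\cdot\nabla)\xi+p_i(\rho_i)\nabla\cdot\xi-\rho_i(z_i\nabla\phi+u_i)\cdot\xi\Big)dt\qquad\\
=-\eps\io\rho_iu_i\cdot\xi\Big|_{t=0}.
\end{split}
\end{equation}
\item For all non-negative $\theta\in W^{1,\infty}([0,T[)$ with compact support,
\begin{equation}\label{weak3}
-\int_0^TE\,\dot\theta\,dt+\int_0^T\theta\sum\io\rho_i|u_i|^2\,dt\le E(0)\theta(0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}\label{def:strong}
A \emph{strong solution of \eqref{BDD} bounded away from vacuum} is a classical solution, with $\bp=N*(\br_1-\br_2)$ and $\io\br_1=\io\br_2=\bar M$, such that
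\[
0<\delta\le\br_i\le K<\infty\quad\text{on }[0,T[\times\Omega
\]
for some constants $\delta,K$, and such that $\partial_t\br_i$, $\nabla\partial_t\br_i$, $\nabla^2\br_i$, $\nabla\partial_t\bp$ and $\nabla^2\bp$ are bounded on $[0,T[\times\Omega$.
\end{definition}

\begin{theorem}[Alves and Tzavaras \cite{AT}]\label{main}
Let $\gamma_1,\gamma_2\ge2-\frac1d$ and $\eps>0$. Consider a dissipative weak solution of \eqref{BEP} and a strong solution of \eqref{BDD} bounded away from vacuum. Then
\begin{equation}\label{stab}
\Psi(t)+\frac12\int_0^tD\,d\tau\le e^{Ct}\big(\Psi(0)+\eps^2\big),\qquad t\in[0,T[ .
\end{equation}
The constant $C$ depends only on $d$, $\Omega$, the functions $h_i$, the numbers $M,\bar M,\delta,K$, and the supremum norms of $\bu_i$, $\nabla\bu_i$ and $\bar a_i$. In particular, if $\Psi(0)\to0$ as $\eps\to0$, then $\Psi\to0$ uniformly on $[0,T[$.
\end{theorem}

As in \cite{AT}, the weak solution enters $C$ only through its mass.

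\section{Convergence in the relaxation limit}\label{sec:proof}

Throughout this section, $C$ may change from line to line, and
\[
\gamma\coloneqq2-\tfrac1d,\qquad \omega(s)\coloneqq\min\{s^2,s^\gamma\}\quad\text{for }s\ge0 .
\]

\subsection{Auxiliary results}
We use the following classical facts about the Neumann function of a smooth bounded domain in dimension $d\ge3$; see \cite[Chapter 1]{Ken} and \cite{KLS}. It is smooth off the diagonal and satisfies
\begin{equation}\label{kernel}
N(x,y)=N(y,x),\qquad |N(x,y)|\le\frac{C}{|x-y|^{d-2}},\qquad |\nabla_xN(x,y)|\le\frac{C}{|x-y|^{d-1}} .
\end{equation}
Moreover, if $g$ is smooth with mean zero, then $\beta=N*g$ solves $-\Delta\beta=g$ in $\Omega$ with $\nabla\beta\cdot\nu=0$ on $\partial\Omega$.

The kernels in \eqref{kernel} are integrable in each variable, uniformly in the other. By Fubini's theorem, $g\mapsto N*g$ is therefore bounded from $L^1$ to $W^{1,1}$ and from $L^\infty$ to $W^{1,\infty}$, with $\nabla(N*g)=(\nabla_xN)*g$. It follows that for $g\in L^1(\Omega)$,
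\begin{align}
\io\nabla(N*g)\cdot\nabla\zeta&=\io g\,\zeta&&\text{if $\textstyle\io g=0$ and $\zeta$ is Lipschitz},\label{green}\\
\io g\,(N*b)&=\io b\,(N*g)&&\text{if $b\in L^\infty(\Omega)$}.\label{sym}
\end{align}
Indeed, \eqref{green} is Green's formula for smooth $g$ and extends by density in $L^1$, while \eqref{sym} is the symmetry of $N$.

For a strong solution, these bounds show that $\bp$, $\nabla\bp$ and $\partial_t\bp=N*\partial_t(\br_1-\br_2)$ are bounded. So is $\nabla\br_i$, since $\br_i$ and $\nabla^2\br_i$ are. Hence $\bmu_i$ and $\bu_i$ are bounded and Lipschitz on $[0,T[\times\bar\Omega$, and the norms in Theorem \ref{main} are finite.

The first lemma is inequality \eqref{key}.

\begin{lemma}\label{lem:key}
There is $C=C(d,\Omega)$ such that every non-negative $f\in L^1(\Omega)$ satisfies
\[
\io\io\frac{f(x)f(y)}{|x-y|^{d-1}}\,dy\,dx\le C\big(1+\|f\|_{L^1}\big)\io\omega(f).
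\]
\end{lemma}

\begin{proof}
The integrand is symmetric in $x$ and $y$, so the double integral is at most twice its part over $\{f(y)\le f(x)\}$. That is, it is at most
\[
2\io f(x)\,V\big(x,f(x)\big)\,dx,\qquad\text{where}\quad
V(x,s)\coloneqq\int_{\{y\in\Omega\,:\,f(y)\le s\}}\frac{f(y)}{|x-y|^{d-1}}\,dy .
\]
Let $s,r>0$, and let $\sigma$ be the area of the unit sphere. Treating $|x-y|<r$ and $|x-y|\ge r$ separately gives
\begin{equation}\label{split}
V(x,s)\le\sigma sr+\|f\|_{L^1}\,r^{1-d}.
\end{equation}
The choice $r=s^{-1/d}$ yields $V(x,s)\le(\sigma+\|f\|_{L^1})s^{1-1/d}$. For $r=\operatorname{diam}\Omega$ the second region is empty, so also $V(x,s)\le\sigma s\operatorname{diam}\Omega$. Thus $sV(x,s)\le C(1+\|f\|_{L^1})\,\omega(s)$, and we take $s=f(x)$.
\end{proof}

The second lemma collects two standard pointwise bounds (compare \cite[Lemma 2.4]{LT13}). We include the proof.

\begin{lemma}\label{lem:h}
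If $\gamma_i\ge\gamma$, then for all $r\ge0$ and $\bar r\in[\delta,K]$,
\[
|p_i(r|\bar r)|\le\hat k_i\,h_i(r|\bar r),\qquad \omega(|r-\bar r|)\le C\,h_i(r|\bar r).
\]
\end{lemma}

\begin{proof}
By continuity we may take $r>0$. Since $|p_i''|\le\hat k_ih_i''$, the first bound follows from Taylor's formula
\begin{equation}\label{taylor}
F(r|\bar r)=(r-\bar r)^2\int_0^1(1-s)F''\big(\bar r+s(r-\bar r)\big)\,ds .
\end{equation}
By \eqref{growth}, $h_i(r|\bar r)/r^{\gamma_i}$ tends to a positive limit as $r\to\infty$, uniformly in $\bar r$. Hence there is $R\ge\max\{1,K\}$ such that $|r-\bar r|^\gamma\le r^{\gamma_i}\le Ch_i(r|\bar r)$ for $r\ge R$. For $r\le R$, keep only $s\le\frac12$ in \eqref{taylor}. The argument of $h_i''$ then lies in $[\delta/2,R]$, where $h_i''$ has a positive minimum, so $|r-\bar r|^2\le Ch_i(r|\bar r)$.
\end{proof}

\subsection{Derivation of the relative energy inequality}

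\begin{proposition}\label{prop:RE}
For solutions as in Definitions \ref{def:weak} and \ref{def:strong}, and every $t\in[0,T[$,
\begin{equation}\label{RE}
\Psi(t)+\int_0^tD\,d\tau\le\Psi(0)+\int_0^t(J_1+J_2+J_3+J_4)\,d\tau,
\end{equation}
where
\begin{align*}
J_1&=-\eps\sum\io\rho_iw_i\cdot(w_i\cdot\nabla)\bu_i,&
J_2&=-\sum\io p_i(\rho_i|\br_i)\,\nabla\cdot\bu_i,\\
J_3&=\sum z_i\io(\rho_i-\br_i)\,\bu_i\cdot\nabla\psi,&
J_4&=-\eps\sum\io\rho_iw_i\cdot\bar a_i .
\end{align*}
\end{proposition}

\begin{proof}
We drop the index $i$. By \eqref{thermo} and \eqref{green},
\begin{equation}\label{expand}
h(\rho|\br)=h(\rho)-\rho h'(\br)+p(\br),\qquad \io\nabla\phi\cdot\nabla\bp=\sum z\io\rho\bp .
\end{equation}
Expanding the squares in $\Psi$ therefore gives $\Psi=E-L+P$, with
\[
L\coloneqq\sum\io\Big(\eps\rho u\cdot\bu+\rho\big(\bmu-\tfrac\eps2|\bu|^2\big)\Big),\qquad
P\coloneqq\sum\io p(\br)+\tfrac12\io|\nabla\bp|^2 .
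\]
All three functions are continuous in time. For $E$, this uses Definition \ref{def:weak}(i) and the bound $|h_i(r)|\le C(1+r^{\gamma_i})$.

Let $\theta$ equal $1$ on $[0,t]$, vanish on $[t+\kappa,T[$, and be affine in between. Insert $\theta$ in \eqref{weak3}, $\zeta=\theta(\bmu-\frac\eps2|\bu|^2)$ in \eqref{weak1}, and $\xi=\theta\bu$ in \eqref{weak2}; the last choice is admissible by \eqref{cont}. Letting $\kappa\to0$ and using $\nabla\bmu=-\bu$, we obtain
\begin{align*}
E\big|_0^t&\le-\int_0^t\sum\io\rho|u|^2\,d\tau,\\
L\big|_0^t&=\int_0^t\sum\io\Big(\eps\rho w\cdot(\partial_t+u\cdot\nabla)\bu+\rho\,\partial_t\bmu-2\rho u\cdot\bu+p(\rho)\nabla\cdot\bu-z\rho\bu\cdot\nabla\phi\Big)d\tau .
\end{align*}
Moreover, $\partial_tp(\br)=\br\,\partial_th'(\br)$, and \eqref{green} gives $\io\nabla\bp\cdot\nabla\partial_t\bp=\sum z\io\br\,\partial_t\bp$. Thus
\[
P\big|_0^t=\int_0^t\sum\io\br\,\partial_t\bmu\,d\tau .
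\]
Combine these three relations, using
\[
(\partial_t+u\cdot\nabla)\bu=\bar a+(w\cdot\nabla)\bu,\qquad -|u|^2+2u\cdot\bu=-|w|^2-\bu\cdot\nabla\bmu .
\]
The result is $\Psi\big|_0^t\le\int_0^t(-D+J_1+J_4+Q)\,d\tau$, where
\[
Q=\sum\io\Big(-(\rho-\br)\partial_t\bmu-\rho\bu\cdot\nabla\bmu-p(\rho)\nabla\cdot\bu+z\rho\bu\cdot\nabla\phi\Big).
\]
It remains to show that $Q=J_2+J_3$. Substitute $\bmu=h'(\br)+z\bp$, and separate the pressure terms from the electric terms.

By \eqref{cont} and \eqref{thermo}, $(\partial_t+\bu\cdot\nabla)h'(\br)=-p'(\br)\nabla\cdot\bu$ and $\br\nabla h'(\br)=\nabla p(\br)$. So the pressure terms are
\[
-(\rho-\br)\partial_th'(\br)-\rho\bu\cdot\nabla h'(\br)-p(\rho)\nabla\cdot\bu
=-p(\rho|\br)\nabla\cdot\bu-\nabla\cdot\big(p(\br)\bu\big).
\]
Since $\bu\cdot\nu=0$, they contribute $J_2$.

The electric terms contribute $\sum z\io\big(\rho\bu\cdot\nabla\psi-(\rho-\br)\partial_t\bp\big)$. This equals $J_3$, because \eqref{sym}, \eqref{cont} and an integration by parts against $\psi\in W^{1,1}(\Omega)$ give
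\[
\sum z\io(\rho-\br)\partial_t\bp=\sum z\io\psi\,\partial_t\br=\sum z\io\br\bu\cdot\nabla\psi .\qedhere
\]
\end{proof}

\subsection{Bounds in terms of the relative energy}

\begin{proof}[Proof of Theorem \ref{main}]
The boundedness of $\nabla\bu_i$ and the first bound of Lemma \ref{lem:h} give $J_1+J_2\le C\Psi$. Young's inequality gives
\[
J_4\le\tfrac12D+\tfrac12\eps^2M\sum\|\bar a_i\|_\infty^2 .
\]
For the electric term, let $f=\max_i|\rho_i-\br_i|$, so that $\|f\|_{L^1}\le2(M+\bar M)$ and $\big|\sum z_i(\rho_i-\br_i)\big|\le2f$. Applying \eqref{kernel}, Lemma \ref{lem:key} and Lemma \ref{lem:h} in turn,
\[
|J_3|\le C\io f|\nabla\psi|\le C\io\io\frac{f(x)f(y)}{|x-y|^{d-1}}\,dy\,dx\le C\io\omega(f)\le C\sum\io h_i(\rho_i|\br_i)\le C\Psi .
\]
By \eqref{RE}, the continuous function $Y(t)=\Psi(t)+\eps^2+\frac12\int_0^tD\,d\tau$ thus satisfies
\[
Y(t)\le Y(0)+C\int_0^tY\,d\tau .
\]
Gronwall's inequality gives $Y(t)\le e^{Ct}Y(0)$, which implies \eqref{stab}.
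\end{proof}

\appendix
\section{Smaller adiabatic exponents}

The threshold $2-\frac1d$ arises from using only the mass in \eqref{split}. Using the energy instead lowers it to $q\coloneqq\frac{2d}{d+1}$, the exponent that appears for a single fluid in \cite{Alv}.

\begin{proposition}
Let $\gamma_1,\gamma_2\ge q$, $\eps\le1$ and $\Psi(0)\le1$. Then \eqref{stab} holds with a constant $C$ that is independent of $\eps$ and depends on the weak solution only through $M$.
\end{proposition}

\begin{proof}
The first identity in \eqref{expand}, together with $|u_i|^2\le2|w_i|^2+2|\bu_i|^2$ and $|\nabla\phi|^2\le2|\nabla\psi|^2+2|\nabla\bp|^2$, gives
\[
E(t)\le E(0)\le2\Psi(0)+C\le C .
\]
By \eqref{growth} and the continuity of $h_i$, we have $r^q\le Ch_i(r)+C$ for $r\ge0$. Hence $f=\max_i|\rho_i-\br_i|$ satisfies $\|f\|_{L^q}\le C$ at all times.

Now repeat section \ref{sec:proof} with $\gamma=q$ in the definition of $\omega$. Only Lemma \ref{lem:key} used the value of $\gamma$. In its proof, apply H\"older's inequality on $|x-y|\ge r$, with conjugate exponent $\frac{2d}{d-1}$. This replaces \eqref{split} by
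\[
V(x,s)\le\sigma sr+C\|f\|_{L^q}\,r^{-\frac{d-1}{2}} .
\]
The choice $r=s^{-2/(d+1)}$ gives $V(x,s)\le C(1+\|f\|_{L^q})s^{q-1}$. So the lemma holds with $\|f\|_{L^q}$ in place of $\|f\|_{L^1}$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
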